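\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{exmp}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\s}{\mathbb S}
\newcommand{\kL}{\mathcal L}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\ov}{\overline}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\p}{\partial}
\newcommand{\ob}{{\bar 1}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Embeddability and stability for the Cartan flow]{On the Cartan flow of three-dimensional CR structures: loss of embeddability and linearized stability}
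\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We disprove Cheng's conjecture that the Cartan flow preserves the embeddability of three-dimensional CR structures. We also show that the flow is well-posed without gauge fixing and obeys a principle of linearized stability. In particular, every CR structure near the standard one on the three-sphere flows exponentially fast to a spherical structure.
\end{abstract}

\maketitle

\section{Introduction}\label{Sec:1}

The Cartan flow was introduced by Cheng and Lee \cite{CL90} as a means of deforming a CR structure on a closed contact three-manifold into a spherical one, that is, into one locally equivalent to the unit sphere $\s^3\subset\C^2$. It is the negative gradient flow of the Burns--Epstein invariant \cite{BE88}. Two problems about this flow are raised repeatedly in \cite{Ch01,Ch02,Ch13}. The first concerns embeddability in some $\C^N$, a property which most three-dimensional CR structures lack, see e.g. \cite{BE90,CE20,Le94}. Cheng conjectured that the flow always preserves it \cite[Section~2]{Ch01}, and he proved this for torsion-free initial data \cite{Ch02}. The second is to find conditions under which the flow converges \cite[Section~5]{Ch01}. The standard sphere is a strict local minimizer of the Burns--Epstein invariant modulo contact diffeomorphisms \cite{CL95}, but as far as we know convergence has not been proved even near this structure, unless a symmetry is imposed. In this paper we show that the conjecture is false, and we answer the second question near every spherical structure whose linearization has a nonzero spectral bound.

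Let $M$ be a closed connected three-manifold with a fixed contact form $\theta$, contact structure $\xi=\ker\theta$, and Reeb field $T$. By a CR structure we mean a smooth endomorphism $J$ of $\xi$ with $J^2=-1$ and $\rd\theta(X,JX)>0$ for $0\ne X\in\xi$. We use local frames $(T,Z_1,Z_\ob)$ with dual coframes $(\theta,\theta^1,\theta^\ob)$ such that $JZ_1=iZ_1$ and $\rd\theta=i\theta^1\wedge\theta^\ob$. The imaginary connection form $\omega_1^{\,1}$, the torsion $A_{11}$, and the Webster curvature $R$ are determined by
\begin{equation}\label{str}
\rd\theta^1=\theta^1\wedge\omega_1^{\,1}+A_{\ob\ob}\,\theta\wedge\theta^\ob\,,\qquad
\rd\omega_1^{\,1}\equiv R\,\theta^1\wedge\theta^\ob \mod\theta\,.
\end{equation}
Indices after a comma denote covariant derivatives. The Cartan tensor is $Q_J:=2\re(iQ_{11}\theta^1\otimes Z_\ob)$, where
\begin{equation}\label{Q}
Q_{11}:=\tfrac16R_{,11}+\tfrac i2RA_{11}-A_{11,0}-\tfrac{2i}3A_{11,\ob1}\,.
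\end{equation}
It vanishes identically if and only if $J$ is spherical. The Cartan flow is the problem
\begin{equation}\label{CF}
\p_tJ=2Q_J\,,\quad t\ge0\,,\qquad J(0)=J^0\,.
\end{equation}

Equation \eqref{CF} is degenerate in the directions of the contact diffeomorphisms. Short-time solutions of any prescribed finite regularity are constructed in \cite{CL90} for a gauge-fixed flow of the form
\begin{equation}\label{GF}
\p_tJ=2Q_J+\Lie_{Y(t)}J\,,\qquad J(0)=J^0\,,
\end{equation}
with suitable contact vector fields $Y(t)$; see \cite{Ch02} for their uniqueness. However, if $\psi$ is a diffeomorphism with $\psi^*\theta=e^u\theta$, then
\begin{equation}\label{nat}
\psi^*Q_J=e^{-2u}Q_{\psi^*J}\,,
\end{equation}
see \cite{CL90}. Removing the gauge term by a pull-back therefore changes the contact form, and does not lead back to \eqref{CF}. We know of no proof of well-posedness for \eqref{CF} with $\theta$ held fixed, and so we start with this.

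\begin{thm}[Well-posedness]\label{T1}
For every CR structure $J^0$, problem \eqref{CF} has a unique maximal solution $J(\cdot;J^0)$ which is smooth on $[0,t^+(J^0))\times M$, where $t^+(J^0)\in(0,\infty]$.
\end{thm}

Our next result says that every non-spherical closed strictly pseudoconvex hypersurface of $\C^2$ yields a counterexample to Cheng's conjecture, whichever contact form $\theta$ is prescribed.

\begin{thm}[Loss of embeddability]\label{T2}
Let $J_*$ be a non-spherical CR structure which admits a CR embedding in $\C^2$. Then every $C^\infty$-neighborhood of the identity contains a contact diffeomorphism $\psi$ with the following property: for the embeddable structure $J^0:=\psi^*J_*$ there is $t_0>0$ such that
\[
J(t;J^0)\ \text{ is not embeddable in any $\C^N$ for }\ 0<t<t_0\,.
\]
The same is true of every smooth solution to \eqref{GF} starting at $J^0$.
\end{thm}

\begin{rem}\label{R1}
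\begin{itemize}
\item[(i)] The proof also shows that the equation $f_{,11}+iA_{11}f=iQ_{11}$ has no smooth complex solution $f$ for $J^0$. This refutes \cite[Conjecture~1.2]{Ch13}.
\item[(ii)] The strictly pseudoconvex boundary of a compact complex surface is embeddable, see \cite{Ko86}. Hence fillability is lost as well, and \cite[Question~1.1]{Ch13} has a negative answer in both of its forms.
\end{itemize}
\end{rem}

We now describe the dynamics near a spherical structure. Let $K$ be the line bundle spanned by $\theta^1$. A path $J(t)$ is said to have velocity $E=E_{11}\theta^1\otimes\theta^1$, a section of $K^2$, if
\[
\p_tJ=4\re\big(iE_{11}\theta^1\otimes Z_\ob\big)\,.
\]
Thus \eqref{CF} prescribes the velocity $Q_{11}$. We use the real scalar product
\[
\langle E,E'\rangle:=\re\int_ME_{11}\ov{E'_{11}}\;\theta\wedge\rd\theta\,.
\]
Pulling back $J$ along the contact vector field $Y$ with real Hamiltonian $v=\theta(Y)$ produces the velocity $Dv$. This operator and its formal adjoint are given by
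\begin{equation}\label{D}
(Dv)_{11}=iv_{,11}-A_{11}v\,,\qquad D^*E=\im\big(E_{11,\ob\ob}-iA_{\ob\ob}E_{11}\big)\,.
\end{equation}
Given a spherical structure $J_*$, let $-LE$ be the derivative of $Q_{11}$ along a path through $J_*$ with velocity $E$. Up to a positive factor, $\langle LE,E\rangle$ is the second variation of the Burns--Epstein invariant. Set
\begin{equation}\label{lam}
\lambda_*:=\inf\big\{\langle LE,E\rangle\,:\,E\text{ smooth},\ D^*E=0,\ \langle E,E\rangle=1\big\}\,.
\end{equation}
The equilibria near $J_*$ form an infinite-dimensional set and $L$ is not hypoelliptic, so the classical principle of linearized stability \cite[Chapter~9]{Lu95} does not apply. Nevertheless, the sign of $\lambda_*$ decides on stability.

\begin{thm}[Exponential stability]\label{T3}
Let $J_*$ be spherical with $\lambda_*>0$, and let $\omega\in(0,\lambda_*)$. There is $\ve>0$ such that, whenever $\|J^0-J_*\|_{C^{16}}\le\ve$, we have $t^+(J^0)=\infty$ and
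\[
\sup_{t\ge0}\,e^{\omega t}\|J(t;J^0)-J_\infty\|_{C^m}<\infty\,,\qquad m\in\N\,,
\]
for some spherical CR structure $J_\infty$. Moreover, $\sup_{t\ge0}\|J(t;J^0)-J_*\|_{C^m}\to0$ for each $m$ as $J^0\to J_*$ in $C^\infty$.
\end{thm}

\begin{thm}[Instability]\label{T4}
Let $J_*$ be spherical with $\lambda_*<0$. Then there are a $C^{16}$-neighborhood $U$ of $J_*$ and CR structures $J_n^0\to J_*$ in $C^\infty$ such that each solution $J(\cdot;J_n^0)$ leaves $U$.
\end{thm}

For the standard sphere we find $\lambda_*>0$ for every contact form, and $\lambda_*=4$ for the standard one. This proves the local form of the convergence on $\s^3$ expected in \cite{Ch01,Ch02,Ch13}, with no assumption of symmetry or embeddability. We make no claim about initial data far from the sphere.

Theorems~\ref{T1}, \ref{T3}, and \ref{T4} rest on one construction. We treat the Cartan tensor as an additional unknown and use its Bianchi identity to make its evolution equation subparabolic, so that no diffeomorphisms have to be solved for. This use of a Bianchi identity is in the spirit of Hamilton \cite{Ha82}, and a curvature is likewise made an independent unknown in \cite{CM26}. The subelliptic operator that appears is the one found by Cheng and Lee \cite{CL90}.

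Theorem~\ref{T1} is proved in Section~\ref{Sec:2} and Theorem~\ref{T2} in Section~\ref{Sec:3}. Section~\ref{Sec:4} is devoted to Theorems~\ref{T3} and~\ref{T4}, which we apply in Section~\ref{Sec:5} to the sphere and to other Seifert manifolds.

\section{Proof of Theorem~\ref{T1}}\label{Sec:2}

Fix a CR structure $J_*$, not necessarily spherical, with frame $Z_1$. The CR structures correspond bijectively to the smooth sections $\vp$ of $K^2$ with $|\vp|<1$, the structure $J_\vp$ having the normalized frame
\[
Z_1^\vp:=(1-|\vp|^2)^{-1/2}(Z_1+\vp_{11}Z_\ob)\,.
\]
We identify tensors for $J_\vp$ and for $J_*$ through their components in these frames. The $Z_\ob^\vp$-component of $\p_tZ_1^\vp$ is $(1-|\vp|^2)^{-1}\dot\vp_{11}$, and this is the velocity of $J_{\vp(t)}$. Hence \eqref{CF} becomes
\begin{equation}\label{PF}
\dot\vp=F(\vp):=(1-|\vp|^2)\,Q_{11}(J_\vp)\,,\qquad\vp(0)=\vp^0\,.
\end{equation}
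With $D_\vp$ denoting the operator \eqref{D} for $J_\vp$, put
\[
G(\vp)q:=(1-|\vp|^2)D_\vp D_\vp^*\Big(\frac{q}{1-|\vp|^2}\Big)\,,\qquad
\langle q,q'\rangle_\vp:=\Big\langle\frac{q}{(1-|\vp|^2)^{2}},q'\Big\rangle\,.
\]
We need two facts from \cite{CL90}. First, $D^*Q=0$ for every CR structure (the Bianchi identity). Therefore
\begin{equation}\label{Bi}
G(\vp)F(\vp)=0\,,\qquad\langle G(\vp)q,q\rangle_\vp\ge0\,.
\end{equation}
Second, $-\langle F(\vp),\cdot\rangle_\vp$ is a positive constant multiple of the differential of the (relative) Burns--Epstein invariant. Since the weight in $\langle\cdot,\cdot\rangle_\vp$ is $1+O(|\vp|^2)$, it follows that $L:=-F'(0)$ is symmetric.

Let $S^k$, with norm $\|\cdot\|_k$, be the Folland--Stein space of sections (or functions) whose covariant derivatives along $\xi$ up to order $k$ lie in $L_2$. Orders of operators are counted accordingly, so $\nabla_0$ has order two. We have $C^k\subset S^k$ and $S^{2k}\subset H^k$. In particular $S^4\subset C^0$, and by Leibniz' rule multiplication is continuous on $S^8$ and on $S^{12}$.

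By \eqref{str}, the restriction to $\xi$ of the connection form of $J_\vp$ is of order one in $\vp$, while its $T$-component, $A_{11}$, and $R$ are of order two. Hence $F(\vp)$ and the coefficients of the fourth-order operator $G(\vp)$ are polynomials, with smooth coefficients, in $(1-|\vp|^2)^{-1/2}$ and in the derivatives of $\vp$ and $\ov\vp$ of order at most four. Consequently, on a ball $O$ around $0$ in $S^{12}$, the maps
\begin{equation}\label{an}
F:O\to S^8\,,\qquad G:O\to\kL(S^{12},S^8)\cap\kL(S^8,S^0)
\end{equation}
are real-analytic. By density, \eqref{nat} and \eqref{Bi} remain valid for $\vp\in O$ and $q\in S^8$.

We next compute $L$. At $\vp=0$ and in the direction $E$ we have $\dot Z_1=E_{11}Z_\ob$ and $\dot\theta^1=-E_{\ob\ob}\theta^\ob$. Differentiating \eqref{str} gives
\begin{align*}
\dot\omega_1^{\,1}&=E_{11,\ob}\,\theta^1-E_{\ob\ob,1}\,\theta^\ob+(A_{11}E_{\ob\ob}-A_{\ob\ob}E_{11})\,\theta\,,\qquad \dot A_{11}=-E_{11,0}\,,\\
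\dot R&=-E_{11,\ob\ob}-E_{\ob\ob,11}+i(A_{11}E_{\ob\ob}-A_{\ob\ob}E_{11})\,.
\end{align*}
Set $\tau:=-i\nabla_0$ and $\Box:=-\nabla_1\nabla_\ob$. We write $\simeq$ for equality up to an operator of order at most two which vanishes when $A_{11}=0$ and $R$ is constant. Then \eqref{Q} and \eqref{D} yield
\begin{align*}
LE&\simeq\tfrac16\big(E_{11,\ob\ob11}+E_{\ob\ob,1111}\big)+\big(\tau^2-\tfrac23\Box\tau-\tfrac12R\tau\big)E\,,\\
DD^*E&\simeq\tfrac12\big(E_{11,\ob\ob11}-E_{\ob\ob,1111}\big)\,.
\end{align*}
For $\sigma>0$ let $P_\sigma:=L+\sigma DD^*$. It follows that
\begin{equation}\label{P1}
P_{1/3}\simeq\tfrac13\nabla_1^2\nabla_\ob^2+\tau^2-\tfrac23\Box\tau-\tfrac12R\tau\,.
\end{equation}
By the commutation relations of \cite{Lee88}, see also \cite[(2.10)]{Ch13},
\begin{equation}\label{com}
\nabla_\ob\nabla_1-\nabla_1\nabla_\ob=-\tau+jR\quad\text{on }K^j\,,
\end{equation}
while $[\tau,\nabla_1]$ and $[\tau,\nabla_\ob]$ have order one and vanish if $A_{11}=0$. Thus $\nabla_1^2\nabla_\ob^2\simeq\Box(\Box-\tau+R)$ on $K^2$, and
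\begin{equation}\label{P2}
12P_{1/3}\simeq(2\Box-3\tau+R)^2+3\tau^2-R^2\,.
\end{equation}

\begin{lem}\label{L1}
Let $P=P_{1/3}$. The real Hilbert space $S^0$ has an orthonormal basis $(e_j)$ of smooth eigensections of $P$ with eigenvalues $\lambda_1\le\lambda_2\le\dots\to\infty$. For each $n\in\N$, the space $S^{4n}$ consists of those $E$ for which
\[
\sum_j(1+|\lambda_j|)^{2n}\langle E,e_j\rangle^2<\infty\,,
\]
and this sum is equivalent to $\|E\|_{4n}^2$.
\end{lem}

\begin{proof}
Consider the Folland--Stein operators
\[
\Lambda_\alpha:=-\nabla_1\nabla_\ob-\nabla_\ob\nabla_1+i\alpha\nabla_0=2\Box-(\alpha-1)\tau-2R\,.
\]
If $\alpha\in\C$ is not an odd integer, then $E\in S^0$ and $\Lambda_\alpha E\in S^k$ imply that $E\in S^{k+2}$ with $\|E\|_{k+2}\le C(\|\Lambda_\alpha E\|_k+\|E\|_0)$, see \cite{BG88,CL90,FS74}. Take $\alpha=4+i\sqrt3$ as in \cite{CL90}. By \eqref{P2}, the difference $12P-\Lambda_{\ov\alpha}\Lambda_\alpha$ has order at most two. Since $\Lambda_{\ov\alpha}=\Lambda_\alpha^*$, the symmetric form $\langle P\cdot,\cdot\rangle$ is continuous on $S^2$ and
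\[
\langle PE,E\rangle\ge c\|E\|_2^2-C\|E\|_0^2
\]
with $c>0$. The embedding $S^2\subset H^1\subset S^0$ is compact, so the associated self-adjoint operator is bounded below and has compact resolvent. Repeated use of the regularity statement for $\Lambda_{\ov\alpha}$ and $\Lambda_\alpha$ shows that $E\in S^2$ and $PE\in S^k$ imply $E\in S^{k+4}$. Hence the domain of $P^n$ is $S^{4n}$, and the claims follow.
\end{proof}

The next proposition provides both the local and the global solutions. We consider two cases:
\begin{itemize}
\item[(a)] $I=[0,t_0]$ with $0<t_0\le1$, and $\omega=0$;
\item[(b)] $I=[0,\infty)$ and $0<\omega<\lambda_1$.
\end{itemize}
Here $\lambda_1$ is the least eigenvalue of the operator $P$ below. We put $\|q\|_I:=\|e^{\omega t}q\|_{L_2(I,S^{12})}$.

\begin{prop}\label{Pr}
Let $\sigma>0$ be such that the conclusions of Lemma~\ref{L1} hold for $P:=P_\sigma$, and assume {\rm(a)} or {\rm(b)}. There is $r>0$, independent of $t_0$, with the following property. If $\vp^0$ is smooth and
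\[
\|\vp^0\|_{12}<r\,,\qquad \|h\|_I<r/2\quad\text{for }\ h(t):=e^{-tP}F(\vp^0)\,,
\]
then \eqref{PF} has exactly one solution $\vp\in H^1_{\rm loc}(I,S^{12})$ with $\|\dot\vp\|_I\le r$. This solution is smooth on $I\times M$, and the map $\vp^0\mapsto\vp$ is continuous from $C^\infty$ to $BC(I,C^m)$ for each $m\in\N$.
\end{prop}

\begin{proof}
In view of \eqref{nat} we solve, more generally, $\dot\vp=\rho F(\vp)$ for a real function $\rho$ with $\|\rho-1\|_{12}<r$. To this end consider the system
\begin{equation}\label{sys}
\dot\vp=\rho q\,,\qquad\dot q=F'(\vp)(\rho q)-\sigma G(\vp)q\,,\qquad(\vp,q)(0)=(\vp^0,F(\vp^0))\,.
\end{equation}

\noindent{\em Solution of the system:}
Define
\[
B(\vp,\rho)q:=Pq+F'(\vp)(\rho q)-\sigma G(\vp)q\,.
\]
By \eqref{an}, $B$ is analytic near $(0,1)\in S^{12}\times S^{12}$ with values in $\kL(S^{12},S^8)$, and $B(0,1)=0$. For $q\in L_{2,\rm loc}(I,S^{12})$, system \eqref{sys} is equivalent to
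\begin{equation}\label{fix}
\begin{aligned}
q(t)&=h(t)+\int_0^te^{-(t-t')P}B(\vp(t'),\rho)q(t')\,\rd t'\,,\\
\vp(t)&:=\vp^0+\rho\int_0^tq(t')\,\rd t'\,,
\end{aligned}
\end{equation}
and its solutions satisfy $q\in H^1_{\rm loc}(I,S^8)$. In both cases (a) and (b) we have
\[
\int_Ie^{-(\lambda_j-\omega)t}\,\rd t\le\frac{C}{1+|\lambda_j|}\,.
\]
Lemma~\ref{L1} and Young's inequality, applied to each mode, therefore give
\[
\Big\|\int_0^te^{-(t-t')P}f(t')\,\rd t'\Big\|_I\le C\|e^{\omega t}f\|_{L_2(I,S^8)}\,.
\]
Also $\int_I\|q\|_{12}\,\rd t\le C\|q\|_I$ by the Cauchy--Schwarz inequality. These constants do not depend on $t_0$. On the ball $\|q\|_I\le r$ we thus have $\sup_I\|\vp\|_{12}\le Cr$, and the derivative with respect to $q$ of the right-hand side of the first equation in \eqref{fix} has norm at most $C'r$. Fix $r$ so small that $C'r\le1/2$. Then this right-hand side is a contraction of the ball, and its fixed point satisfies
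\begin{equation}\label{int}
\|q\|_I\le2\|h\|_I<r\,.
\end{equation}
The right-hand side is analytic in $(q,h,\vp^0,\rho)$, regarded as independent variables. By the implicit function theorem, $q$ and $\vp\in BC(I,S^{12})$ depend smoothly on $(h,\vp^0,\rho)$.

\medskip
\noindent{\em Propagation of the constraint:}
The difference $e:=q-F(\vp)$ belongs to $H^1_{\rm loc}(I,S^8)$, and $e(0)=0$. By \eqref{sys} and \eqref{Bi},
\[
\dot e=-\sigma G(\vp)q=-\sigma G(\vp)e\,,\qquad\text{hence}\qquad
\frac{\rd}{\rd t}\langle e,e\rangle_\vp\le C\|\dot\vp\|_{C^0}\langle e,e\rangle_\vp\,.
\]
Gronwall's lemma gives $e=0$, that is, $\dot\vp=\rho F(\vp)$. Conversely, let $\vp\in H^1_{\rm loc}(I,S^{12})$ solve this equation with $\vp(0)=\vp^0$ and $\|\dot\vp/\rho\|_I\le r$. Then $q:=F(\vp)$ satisfies \eqref{sys} by the chain rule and \eqref{Bi}, so $q$ is the fixed point. For $\rho=1$ this proves existence and uniqueness.

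\medskip
\noindent{\em Regularity:}
We use the parameter trick of \cite{An90,EPS03}, with contact diffeomorphisms in place of translations. Let $\vp$ be the solution for $\rho=1$. Choose contact vector fields $Y_1,\dots,Y_N$ which span the tangent space at every point. For $s\in\R^N$ let $\psi_s$ be the composition of their flows at the times $s_1,\dots,s_N$, and define $\rho_s$ and $\vp_s$ by
\[
\psi_s^*\theta=\rho_s^{-1/2}\theta\,,\qquad J_{\vp_s(t)}=\psi_s^*J_{\vp(t)}\,.
\]
Then $\dot\vp_s=\rho_sF(\vp_s)$ by \eqref{nat}. The section $\vp_s(t)$ arises from $\vp(t)\circ\psi_s$ by a fibrewise M\"obius transformation, which is smooth in $s$ and on $M$ and is the identity for $s=0$. Since $\psi_s$ preserves $\xi$, composition with $\psi_s$ is locally uniformly bounded and strongly continuous on $S^{12}$. Hence, for almost every $t$, we have $\|\dot\vp_s(t)\|_{12}\le C\|\dot\vp(t)\|_{12}$ for small $s$, and $\dot\vp_s(t)\to\dot\vp(t)$ in $S^{12}$ as $s\to0$. Dominated convergence and \eqref{int} yield $\|\dot\vp_s/\rho_s\|_I<r$ for small $s$.

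By the previous step, $\vp_s$ is thus given by the fixed point for the data
\[
\big(e^{-tP}F(\vp_s(0)),\ \vp_s(0),\ \rho_s\big)\,.
\]
These data are smooth in $s$ because $\vp^0$ is smooth. Therefore $s\mapsto\psi_s^*J_\vp\in BC(I,C^0)$ is smooth near $s=0$. As $s\mapsto\psi_s(x)$ is a submersion at $s=0$ for every $x\in M$, we conclude that $\vp\in BC(I,C^m)$ for all $m$. Smoothness in $t$ then follows from \eqref{PF}. Finally, the spatial derivatives of $J_\vp$ are determined by the $s$-derivatives of $\psi_s^*J_\vp$ at $s=0$. By the chain rule, the latter depend continuously on $\vp^0\in C^\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Apply case (a) of Proposition~\ref{Pr} with $J_*=J^0$, $\vp^0=0$, and $\sigma=1/3$. Since $\|h\|_I\le C\sqrt{t_0}$, we obtain a smooth solution for small $t_0$. Any smooth solution satisfies $\|\dot\vp\|_I\le r$ if $t_0$ is small. So two smooth solutions which agree at some time also agree shortly afterwards, and hence on their common interval of existence. The local solutions therefore combine to a unique maximal one.
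\end{proof}

\section{Proof of Theorem~\ref{T2}}\label{Sec:3}

We use Lempert's stability theorem \cite{Le94} in the following form. {\em Let $(M,J^0)$ have a CR embedding $\iota$ in $\C^2$, and let $J_n\to J^0$ in $C^\infty$ be CR structures, each embeddable in some $\C^N$. Then for large $n$ there are CR embeddings $\iota_n:(M,J_n)\to\C^2$ with $\iota_n\to\iota$ in $C^1$.} It leads to an integral form of the first-order obstruction to embeddability studied in \cite{BE90,Ch13,CE20}.

If $\iota=(z,w)$, then $\rd z\wedge\rd w$ is a nowhere vanishing multiple of $\theta\wedge\theta^1$. In particular, $\beta\wedge\rd z\wedge\rd w$ is well defined for any form $\beta$ given only on $\xi$.

\begin{lem}\label{L2}
Let $(z,w):(M,J^0)\to\C^2$ be a CR embedding, and let $J(t)$ be a smooth path with $J(0)=J^0$. If $J(t_n)$ is embeddable for some sequence $t_n\searrow0$, then
\begin{equation}\label{obs}
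\int_Mg\,\big(\rd f\circ\p_tJ(0)\big)\wedge\rd z\wedge\rd w=0\qquad\text{for }f\in\{z,w\}\,,\ g\in\{1,z,w\}\,.
\end{equation}
\end{lem}

\begin{proof}
Write $J(t_n)=J_{\vp_n}$ relative to $J^0$. Then $\vp_n/t_n$ tends uniformly to the initial velocity $E$. By Lempert's theorem there are functions $f_n\to f$ in $C^1$ with $Z_\ob f_n=-\ov{(\vp_n)_{11}}\,Z_1f_n$. The form $\Omega:=g\,\rd z\wedge\rd w$ is closed, so Stokes' theorem gives
\[
0=\int_M\rd f_n\wedge\Omega=-\int_M\ov{(\vp_n)_{11}}\,(Z_1f_n)\,\theta^\ob\wedge\Omega\,.
\]
Divide by $t_n$ and let $n\to\infty$. The claim follows since $\rd f\circ\p_tJ(0)=-2iE_{\ob\ob}(Z_1f)\theta^\ob$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Let $(z,w)$ be a CR embedding of $J_*$. The functions $Z_1z$ and $Z_1w$ have no common zero, and $Q_{J_*}\not\equiv0$. So we can choose $f\in\{z,w\}$ such that
\[
(\rd f\circ Q_{J_*})\wedge\rd z\wedge\rd w=a\,\theta\wedge\rd\theta\qquad\text{with }a\not\equiv0\,.
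\]
If $T(ga)\equiv0$ for all $g\in\{1,z,w\}$, then $aTz=aTw=0$, which is impossible because $(z,w)$ is an immersion. Hence there are $g\in\{1,z,w\}$ and a smooth real function $v$ with
\begin{equation}\label{ne}
\int_Mv\,T(ga)\,\theta\wedge\rd\theta\ne0\,.
\end{equation}
Let $\psi_s$, $s\in\R$, be the flow of the contact vector field with Hamiltonian $v$. Then $\psi_s^*\theta=e^{u_s}\theta$ with $u_s=sTv+O(s^2)$. The structure $J^0:=\psi_s^*J_*$ is embedded by $(z,w)\circ\psi_s$, and $Q_{J^0}=e^{2u_s}\psi_s^*Q_{J_*}$ by \eqref{nat}. After a change of variables, the integral in \eqref{obs} for this embedding and for the path $J(\cdot;J^0)$ equals
\[
\Phi(s):=2\int_Me^{2u_s\circ\psi_s^{-1}}ga\;\theta\wedge\rd\theta\,.
\]
The Reeb flow preserves $\theta\wedge\rd\theta$, so \eqref{ne} implies
\[
\Phi'(0)=4\int_M(Tv)\,ga\;\theta\wedge\rd\theta=-4\int_Mv\,T(ga)\,\theta\wedge\rd\theta\ne0\,.
\]
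Thus $\Phi(s)\ne0$ for all small $s\ne0$. For such $s$, Lemma~\ref{L2} shows that $J(t;J^0)$ is non-embeddable for all sufficiently small $t>0$.

Applying Lemma~\ref{L2} to the pull-backs of $J^0$ along a contact vector field $Y$, we see that $\Lie_YJ^0$ contributes nothing to the integral in \eqref{obs}. For a solution to \eqref{GF} this integral is therefore again $\Phi(s)$, and the same conclusion holds.
\end{proof}

The integral in \eqref{obs} is conjugate-linear in the velocity. By the last paragraph it vanishes on the complex span of the range of $D$, which proves Remark~\ref{R1}~(i).

\section{Proof of Theorem~\ref{T3} and Theorem~\ref{T4}}\label{Sec:4}

Let $J_*$ be spherical, so that $F(0)=0$. Pull-backs of $J_*$ are spherical, hence $LD=0$, and $D^*L=0$ by symmetry. Thus $L$ and $DD^*$ commute and preserve the finite-dimensional eigenspaces of $P_{1/3}$. We may therefore choose the basis in Lemma~\ref{L1} such that
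\begin{equation}\label{ab}
Le_j=a_je_j\,,\quad DD^*e_j=b_je_j\,,\quad b_j\ge0\,,\quad a_jb_j=0\,,\quad\lambda_j=a_j+\tfrac13b_j\,.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T3}]
If $b_j=0$, then $D^*e_j=0$ and $a_j\ge\lambda_*$. The positive $b_j$ are equal to $3\lambda_j$, so they are bounded away from zero. Hence we can fix $\sigma$ so large that all eigenvalues $a_j+\sigma b_j$ of $P:=P_\sigma$ are at least $\lambda_*$. Each of them equals $\lambda_j$ or $3\sigma\lambda_j$, so that, after reordering, the conclusions of Lemma~\ref{L1} hold for $P$.

Choose $\omega'\in(\omega,\lambda_*)$ and use case (b) of Proposition~\ref{Pr} with the rate $\omega'$. If $J^0=J_{\vp^0}$ with $\|\vp^0\|_{C^{16}}$ small, then
\[
\|h\|_I\le C\|F(\vp^0)\|_{12}\le C\|\vp^0\|_{C^{16}}\,.
\]
So for small $\ve$ the solution is global, it is bounded in every $C^m$, and $e^{\omega't}\dot\vp\in L_2((0,\infty),S^{12})$. Consequently $\vp(t)$ has a limit $\vp_\infty$ in $S^{12}$, and
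\[
\|\vp(t)-\vp_\infty\|_{12}\le\int_t^\infty\|\dot\vp\|_{12}\,\rd t'\le Ce^{-\omega't}\,.
\]
The uniform bounds show that $\vp_\infty$ is smooth. Interpolating between $C^0$ and $C^{m'}$ with $m'$ large, we obtain convergence in $C^m$ at the rate $\omega$. Moreover, $\dot\vp=F(\vp)$ is integrable and tends to $F(\vp_\infty)$, so $F(\vp_\infty)=0$ and $J_\infty:=J_{\vp_\infty}$ is spherical. The last assertion of the theorem is the continuity statement of Proposition~\ref{Pr} at $\vp^0=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}]
Let $P:=P_{1/3}$. Since $P=L$ on $\ker D^*$, we have $\lambda_1\le\lambda_*<0$, and \eqref{ab} gives $Le_1=\lambda_1e_1$. Fix $\gamma\in(0,-\lambda_1)$ such that $-\gamma$ is not an eigenvalue of $P$.

Suppose that a maximal solution satisfies $\|\vp(t)\|_{C^{16}}\le\delta$ throughout its existence, where $\delta>0$ is small. Case (a) of Proposition~\ref{Pr} with $t_0=1$ then applies to each $\vp(t)$, so the solution is global. The section $q:=F(\vp)$ is bounded in $S^{12}$ and solves
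\[
\dot q+Pq=f:=B(\vp,1)q\,,\qquad\|f\|_8\le C\delta\|q\|_{12}\,.
\]
The functions $q_j:=e^{-\gamma t}\langle q,e_j\rangle\in H^1(0,\infty)$ and $f_j:=e^{-\gamma t}\langle f,e_j\rangle$ satisfy $\dot q_j+(\lambda_j+\gamma)q_j=f_j$. Multiplying by $q_j$ and integrating, we get
\[
|\lambda_j+\gamma|^2\|q_j\|_{L_2}^2\le\|f_j\|_{L_2}^2+|\lambda_j+\gamma|\,q_j(0)^2\,.
\]
Since $|\lambda_j+\gamma|$ is comparable to $1+|\lambda_j|$, Lemma~\ref{L1} shows that the finite number $\kappa:=\|e^{-\gamma t}q\|_{L_2((0,\infty),S^{12})}$ obeys $\kappa\le C\delta\kappa+C\|q(0)\|_{12}$. For small $\delta$ this gives $\kappa\le C\|q(0)\|_{12}$. As $\lambda_1+\gamma<0$, we have $q_1(0)=-\int_0^\infty e^{(\lambda_1+\gamma)t}f_1\,\rd t$, and therefore
\begin{equation}\label{cone}
|\langle F(\vp^0),e_1\rangle|\le C_1\delta\,\|F(\vp^0)\|_{12}
\end{equation}
with $C_1$ independent of $\delta$ and $\vp^0$.

Now fix $\delta$ so small that also $C_1\delta\|e_1\|_{12}\le1/2$. For $\vp^0=e_1/n$ we have $F(\vp^0)=-\lambda_1e_1/n+O(n^{-2})$ in $S^{12}$, which contradicts \eqref{cone} for large $n$. The solutions with these initial values must therefore leave the ball $\|\vp\|_{C^{16}}\le\delta$.
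\end{proof}

\begin{rem}\label{R2}
The sign of $\lambda_*$ does not depend on the contact form. Indeed, by \eqref{ab} and Lemma~\ref{L1}, the range of $D$ on smooth functions consists of the smooth sections spanned by the $e_j$ with $b_j>0$. So $\lambda_*>0$ if and only if $\langle LE,E\rangle$ is nonnegative and vanishes only on this range, while $\lambda_*<0$ if and only if it takes a negative value. When velocities are viewed as endomorphisms of $\xi$, this range is independent of $\theta$. So is the quadratic form, because $Q_J\otimes\theta\wedge\rd\theta$ is.
\end{rem}

\section{Examples}\label{Sec:5}

In the following three examples $A_{11}=0$ and $R$ is constant. Then $J_*$ is spherical, and \eqref{P1} and \eqref{P2} are exact identities. The symmetric operator $\tau$ commutes with the sub-Laplacian $\Lambda_0$, which has compact resolvent. So there is an orthonormal basis of smooth joint eigensections of $\Box$ and $\tau$. If $\Box E=yE$ and $\tau E=mE$, then
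\begin{equation}\label{ev}
P_{1/3}E=\tfrac1{12}\big[(2y-3m+R)^2+3m^2-R^2\big]E\,.
\end{equation}

\begin{exmp}[{\bf The standard sphere}]\label{E1}
On $\s^3\subset\C^2$ take $\theta_0=i(z\,\rd\ov z+w\,\rd\ov w)$ and $Z_1=\ov w\,\p_z-\ov z\,\p_w$. Then $\omega_1^{\,1}=-2i\theta_0$ and $R=2$. We expand $E_{11}$ in spherical harmonics, as is customary for deformations of the sphere \cite{BE90}. Let $H_{k,l}$ be the space of harmonics of bidegree $(k,l)$. On it we have $y=l(k+1)$ and $m=k-l+4$, so the eigenvalue in \eqref{ev} is
\[
\tfrac16\big[(k+3)(k+4)(l-2)(l-3)+(k+1)(k+2)\,l(l-1)\big]\,.
\]
This is at least $4$ unless $l\in\{2,3\}$. For these two values of $l$, the operator $Z_1^2$ maps $H_{k+2,l-2}$ onto $H_{k,l}$ and annihilates the conjugate space $H_{l-2,k+2}$. Thus $D(f+\ov f)=iZ_1^2f$ for $f\in H_{k+2,l-2}$, so $H_{k,l}$ lies in the range of $D$ and is orthogonal to $\ker D^*$. Hence $\lambda_*\ge4$. Equality holds, since $H_{0,1}\subset\ker D^*$ has the eigenvalue $4$. The positivity of $\lambda_*$ is the infinitesimal counterpart of the minimality proved in \cite{CL95}.

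Every spherical CR structure on $\s^3$ is equivalent to the standard one by its developing map. Theorem~\ref{T3} and Remark~\ref{R2} therefore give the following result.

\begin{thm}\label{T5}
Let $J_*$ be the standard CR structure on $\s^3$ and let $\theta$ be any positive smooth multiple of $\theta_0$. For every $J^0$ sufficiently close to $J_*$ in $C^{16}$, the Cartan flow exists for all time and converges exponentially in every $C^m$ to $\psi^*J_*$, for some contact diffeomorphism $\psi$. If $\theta=\theta_0$, any rate $\omega<4$ is achieved on a sufficiently small neighborhood.
\end{thm}

There are non-spherical hypersurfaces arbitrarily $C^\infty$-close to $\s^3$, and by Gray's theorem they define CR structures on $\xi$ which are close to $J_*$. Combining Theorems~\ref{T2} and~\ref{T5}, we obtain global solutions which start at a strictly convex hypersurface, are non-embeddable for all small positive times, and converge to the sphere.

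Lifting sections to $\s^3$ shows that $\lambda_*\ge4$ also on $\s^3/\Gamma$, for every finite group $\Gamma\subset U(2)$ acting freely. So Theorem~\ref{T3} applies to these quotients as well.
\end{exmp}

\begin{exmp}[{\bf Seifert manifolds over triangle orbifolds}]\label{E2}
Let $R\le0$, and suppose that the Reeb flow is periodic with period $\ell$, where $\ell|R|\le2\pi$. Suppose also that its orbit space is a two-sphere with three cone points. This covers the compact quotients of the Heisenberg group which fibre over a Euclidean triangle orbifold. It also covers the unit tangent bundles of hyperbolic triangle orbifolds, for which $\ell|R|=2\pi$; the Brieskorn sphere $\Sigma(2,3,7)$ is one of them.

Since $\nabla_0=\Lie_T$ when $A_{11}=0$, we have $m\in(2\pi/\ell)\Z$. If $m\ne0$, then $3m^2>R^2$ and the eigenvalue \eqref{ev} is positive. If $m=0$, then $E$ descends to the orbifold, and \eqref{P1} gives $3\langle P_{1/3}E,E\rangle=\|\nabla_\ob^2E\|_0^2$. Suppose that this vanishes. Then $\nabla_\ob E$ is a holomorphic one-form on the Riemann sphere, hence zero. So $E$ is a quadratic differential on the Riemann sphere with at most three poles, all simple, hence also zero. It follows that $\lambda_*>0$, and these structures are exponentially stable for every contact form.
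\end{exmp}

\begin{exmp}[{\bf Circle bundles of small degree}]\label{E3}
Let $N$ be a holomorphic line bundle of degree $d\ge1$ over a closed Riemann surface $\Sigma$ of genus $g\ge2$. Give it a Hermitian metric whose curvature is a constant multiple of the hyperbolic area form. Let $M$ be the unit circle bundle of $N^{-1}$ with its induced CR structure, and let $\theta$ be the connection form, so that the Reeb flow has period $2\pi$. Then $A_{11}=0$ and $R=(2-2g)/d$.

The sections with $\nabla_\ob E=0$ and $\tau E=mE$ correspond to the holomorphic sections of $K_\Sigma^2\otimes N^m$. Assume that $d<g-1$ and take $m=-1$. By the Riemann--Roch theorem these sections form a space of dimension at least $3g-3-d>0$. They satisfy $D^*E=0$, and \eqref{ev} with $y=0$ gives
\[
LE=\Big(1-\frac{g-1}{d}\Big)E\,.
\]
Thus $\lambda_*<0$. By Theorem~\ref{T4} and Remark~\ref{R2}, these spherical structures are unstable for every contact form.
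\end{exmp}

\end{document}
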